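# A Ward identity for lattice trees and the Parisi–Sourlas relation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We define a class of lattice trees in $\mathbb{Z}^d$, by a rule on self-contacts along one axis, for which the Ward identity behind the dimensional reduction of branched polymers holds exactly, at every size and in every dimension $d\ge 2$. For undirected polymers, such an identity was previously available only in continuous space. It gives a quadratic recursion for the number of trees, and with it a lattice form of the Parisi–Sourlas relation between the counting exponent $\theta$ and the geometry of a tree. In the plane, $\theta=1+\nu_2-\nu_1$ whenever the width and height exponents $\nu_1,\nu_2$ exist, so that the predicted value $\theta=1$ is equivalent to isotropy. Without any hypothesis, we prove that $\frac23\le\theta\le\frac32$ in the plane, and that horizontal displacement along a tree is at least diffusive in all dimensions. The identity extends to weakly self-avoiding lattice trees.

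## 1 Introduction

The number of $n$-site lattice trees in $\mathbb{Z}^d$, up to translation, is believed to grow like $\lambda^n n^{-\theta}$, and their typical diameter like $n^\nu$. Above eight dimensions the exponents should take the values $\theta=\frac52$, $\nu=\frac14$ of the mean-field model of Borgs, Chayes, van der Hofstad and Slade [1]. This has been proved in high dimensions, and for spread-out trees when $d>8$ [5, 7]. Below eight dimensions, Parisi and Sourlas [14] predicted that

$$\theta=1+(d-2)\nu, \tag{1.1}$$

and in particular that $\theta=1$ in the plane. Their argument rests on a supersymmetry which appears when terms believed to be irrelevant are dropped from a field theory; see [17] for the lattice version.

Brydges and Imbrie [3] found branched polymers in $\mathbb{R}^d$ for which the supersymmetry is exact, and solved them for $d=2,3$. Elementary proofs are given in [10]. In [4] they derived the associated *Ward identity*: the gradient of the weight of two mutually avoiding polymers, rooted at $0$ and $x$, is proportional to $x$ times the two-point function of a single polymer. This identity is one route to (1.1).

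On the lattice, exact results of this kind are known for directed models [6, 8]. For undirected lattice trees we know of none, and the classical bounds are $\frac{d-1}{d}\le\theta\le\frac52$ [2, 11]. The gap between the lattice and the continuum is discussed in [16, Section 4.2].

In this paper, we obtain the Ward identity on the lattice, in one coordinate direction. The idea is as follows. The displacement between two sites of a tree is the sum of the bonds on the path joining them. If one of these bonds is cut, it marks a collision between the two pieces as one slides past the other. In the continuum, collisions occur one at a time. On the lattice, a unit shift can produce several at once, and the identity fails. We restore it by keeping only those trees which survive an infinitesimal perturbation of the horizontal bond lengths. The surviving trees have a simple combinatorial description, and every connected set of sites carries at least one of them.

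Two limitations should be stated at the outset. Our theorems concern this class of trees, and not the uniform measure on all lattice trees. Also, we do not prove that $\theta=1$ in the plane. We reduce that statement to the assertion that a large tree has comparable width and height, and this remains open because the class is not invariant under a quarter turn.

The form of the identity is taken from [4]. Deformation of the radii of continuum polymers is used in [10, 13], and tie-breaking rules like ours are familiar from triangulations of root polytopes [9, 15]. The joining argument in Section 4.3 is adapted from Madras [11]. The proofs below do not rely on results from these papers.

## 2 Results

Throughout, $d\ge2$ and $e=(1,0,\ldots,0)$. A *lattice tree* $L$ is a finite subgraph of the nearest-neighbour lattice $\mathbb{Z}^d$ which is a tree. A single site is allowed, and $|L|$ denotes the number of sites. Bonds $\{x,x+e\}$ are *horizontal*, and all others are *transverse*. We order the horizontal bonds lexicographically by $(x_d,\ldots,x_1)$.

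A *contact* of $L$ is a horizontal bond $f\notin L$ with both ends in $L$. Adding $f$ to $L$ creates a unique cycle. We say that $L$ is *admissible* if, for every contact $f$, a circuit of this cycle traverses $f$ and the last horizontal bond of the cycle in opposite directions. There is no restriction on transverse neighbours.

For $d=2$, the last horizontal bond of a cycle lies in its top row, with the interior of the cycle directly below it. Thus a planar tree is admissible if and only if *each contact has the region it would enclose directly above it*.

Let $t_n$ be the number of admissible $n$-site trees up to translation, and let $\mathbb{E}_n$ denote the uniform average over them. For $d=2$, the first five values of $t_n$ are $1,2,6,21,79$. Stacking two trees in direction $d$, and joining their extreme sites by a transverse bond, gives $t_mt_n\le t_{m+n}$. Hence $\lambda=\lim t_n^{1/n}$ exists, and $t_n\le\lambda^n$.

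The *two-point function* $G_n(x)$ is the number of admissible $n$-site trees containing $0$ and $x$. To describe two trees, we use the shifted lattice $\mathbb{Z}^d+\frac e2$. We say that $L$ and $L'$ *clash* at $y\in\mathbb{Z}^d+\frac e2$ if

$$b+y-a=\pm\tfrac e2\qquad\text{for some sites } a\in L,\ b\in L'. \tag{2.1}$$

Equivalently, the unit cubes centred at the sites of $L$ and of $L'+y$ have overlapping interiors. Let $\Omega_n(y)$ be the number of pairs $(L,L')$ of admissible trees, both containing the origin and with $|L|+|L'|=n$, which clash at $y$. The *excluded volume* $V(L,L')$ is the number of $y$ at which $L$ and $L'$ clash. We write $V_{j,l}$ for its mean over independent uniform admissible trees of sizes $j$ and $l$.

Our main result is the following theorem.

**Theorem 2.1** *For $d\ge2$, $n\ge1$ and $x\in\mathbb{Z}^d$,*

$$x_1G_n(x)=\Omega_n(x-\tfrac e2)-\Omega_n(x+\tfrac e2). \tag{2.2}$$

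*Consequently,*

$$\sum_{k\ge1}k\,G_n(ke)=\sum_{j=1}^{n-1}j(n-j)\,t_jt_{n-j}, \tag{2.3}$$

$$\sum_{x}x_1^2\,G_n(x)=\sum_{j=1}^{n-1}j(n-j)\,t_jt_{n-j}\,V_{j,n-j}. \tag{2.4}$$

For $d=2$ and $n=2,3,4,5$, both sides of (2.3) equal $1,8,52,312$. For unrestricted lattice trees the identity already fails at $n=4$, where the two sides are $54$ and $52$.

The first consequence compares an admissible tree with branching random walk. Choose two independent uniform sites $a,b$ of the tree. Let $X=b_1-a_1$, and let $D$ be the number of horizontal bonds on the path from $a$ to $b$. Let $\chi(z)=\sum_n n^2t_nz^n$ be the susceptibility.

**Theorem 2.2** *For $d\ge2$, $n\ge1$ and $0\le z<1/\lambda$,*

$$\mathbb{E}_n[X^2]\ge\mathbb{E}_n[D],\qquad\qquad \sum_n\sum_x x_1^2G_n(x)z^n\le2\chi(z)^2. \tag{2.5}$$

The first inequality is an equality for the mean-field model of [1], in which horizontal steps have independent signs. It says that self-avoidance can only lengthen the horizontal displacement. The analogous statement for self-avoiding walk is one of the open problems discussed in [12]. The second inequality bounds the squared horizontal correlation length by $2\chi$.

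We now turn to the relation (1.1). Let $g(z)=\sum_n nt_nz^n$. We say that the *counting exponent* exists and equals $\theta<2$ if

$$g(z)=(1-\lambda z)^{\theta-2+o(1)}\qquad (z\uparrow1/\lambda). \tag{2.6}$$

This is the generating function form of $t_n\approx\lambda^nn^{-\theta}$. Define

$$a_n=\mathbb{E}_n\big[\,X\;I[\,b-a\in\{e,2e,\ldots\}]\,\big]. \tag{2.7}$$

If the two-point function is governed by a single length $R=n^\nu$, then $a$ and $b$ lie on a common horizontal line with probability of order $R^{-(d-1)}$, at a distance of order $R$. In that case $a_n$ is of order $n^{-(d-2)\nu}$. The next theorem is therefore the Parisi–Sourlas relation, with $\kappa$ in place of $(d-2)\nu$.

**Theorem 2.3** *Let $d\ge2$ and $\kappa<1$.*

*(a) If $a_n\ge cn^{-\kappa}$ for large $n$, then $g(z)\ge c'(1-\lambda z)^{\kappa-1}$ as $z\uparrow1/\lambda$. If $a_n\le Cn^{-\kappa}$ for large $n$, then $g(z)\le C'(1-\lambda z)^{\kappa-1}$. In particular, if $a_n=n^{-\kappa+o(1)}$, then $\theta$ exists and $\theta=1+\kappa$.*

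*(b) If $a_n\to a\in(0,\infty)$, then $g(z)\sim a(1-\lambda z)^{-1}$, and $N^{-1}\sum_{n\le N}nt_n\lambda^{-n}\to a$.*

The restriction $\kappa<1$ covers the predicted values for $d=2,3,4$.

In the plane, the relation can be stated in terms of the overall dimensions of the tree. Let $w$ and $h$ denote the numbers of columns and rows that it occupies.

**Theorem 2.4** *Let $d=2$. Suppose that $\mathbb{E}_n[X^2]$, $(\mathbb{E}_n w)^2$ and $\mathbb{E}_n[w^2]$ are all $n^{2\nu_1+o(1)}$, and that $(\mathbb{E}_n h)^2$ and $\mathbb{E}_n[h^2]$ are both $n^{2\nu_2+o(1)}$. Then $\theta$ exists, and*

$$\theta=1+\nu_2-\nu_1. \tag{2.8}$$

*In particular, $\theta=1$ if and only if $\nu_1=\nu_2$.*

Without assuming that any exponent exists, we can confine $\theta$ to an interval around $1$.

**Theorem 2.5** *Let $d=2$. There are positive constants $c,C$ such that, for $\frac12\le\lambda z<1$,*

$$c\,(1-\lambda z)^{-1/2}\le g(z)\le C\,(1-\lambda z)^{-4/3}. \tag{2.9}$$

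*Thus $\frac23\le\theta\le\frac32$.*

Finally, we consider the weakly self-avoiding lattice trees of [1]. A *configuration* $(T,\varphi)$ consists of a tree $T$ on $\{1,\ldots,n\}$ and a map $\varphi$ of its vertices into $\mathbb{Z}^d$ which sends edges to bonds. Fix $\beta\in[0,\infty]$, and let $p=1-e^{-\beta}$. Independently for each pair $\{i,j\}$, take a standard normal variable $\xi_{ij}$, and declare the pair *hard* with probability $p$. Define $\eta$, up to an additive constant, by its increments along the edges of $T$:

- $\eta(j)-\eta(i)=\xi_{ij}$ if $\varphi(j)=\varphi(i)+e$;
- $\eta(j)=\eta(i)$ if the edge is mapped to a transverse bond.

Let $\omega_\beta(T,\varphi)$ be the probability that every hard pair which is not an edge of $T$ satisfies

$$\varphi(i)\ne\varphi(j),\qquad\text{and}\qquad \eta(j)-\eta(i)>\xi_{ij}\ \text{ if }\ \varphi(j)=\varphi(i)+e. \tag{2.10}$$

We give $(T,\varphi)$ the weight $\omega_\beta(T,\varphi)/n!$. The first condition in (2.10) gives the penalty $e^{-\beta}$ per self-intersection of [1], and the second is new. Up to normalisation, $\beta=0$ is the mean-field model. By Lemma 3.2 below, $\beta=\infty$ gives each set of sites the same total weight as the admissible trees do.

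A *rooted* configuration has a marked vertex mapped to the origin. Let $G^\beta_n(x)$ be the total weight of rooted $n$-vertex configurations with a second marked vertex mapped to $x$. Let $\Omega_n^\beta(y)$ be the total weight of pairs of rooted configurations of total size $n$, each pair being multiplied by $1-e^{-\beta N(y)}$. Here $N(y)$ is the number of $(i,j)$ with $\varphi'(j)+y-\varphi(i)=\pm\frac e2$.

**Theorem 2.6** *For $d\ge 2$, $\beta\in[0,\infty]$, $n\ge1$ and $x\in\mathbb{Z}^d$,*

$$(1-e^{-\beta})\,x_1G_n^\beta(x)=\Omega^\beta_n(x-\tfrac e2)-\Omega^\beta_n(x+\tfrac e2). \tag{2.11}$$

Theorems 2.1 and 2.2 are proved in Section 3, Theorems 2.3–2.5 in Section 4, and Theorem 2.6 in Section 5.

## 3 The Ward identity

### 3.1 Joining two trees

Let $\xi$ assign a real number $\xi_f$ to each horizontal bond $f$ within some finite region. We call $\xi$ *generic* if no sum $\pm\xi_{f_1}\pm\cdots\pm\xi_{f_k}$ over distinct bonds, with $k\ge1$, is zero. Given a lattice tree $L$ in the region, define $\eta_L$ on its sites, up to an additive constant, as follows. Along a horizontal bond $f=\{x,x+e\}$ of $L$, we require $\eta_L(x+e)-\eta_L(x)=\xi_f$. Along a transverse bond of $L$, we require $\eta_L$ to be constant. We say that $L$ is *$\xi$-admissible* if

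$$\eta_L(x+e)-\eta_L(x)>\xi_f\qquad\text{for every contact } f=\{x,x+e\}. \tag{3.1}$$

In words, each horizontal bond $f$ is given the length $1+\epsilon\xi_f$, and unbonded horizontal neighbours must be further apart than a bond between them would be long. A subtree of a $\xi$-admissible tree is $\xi$-admissible.

Take $\xi_f=2^{r(f)}$, where $r(f)$ is the rank of $f$ in the lexicographic order. This $\xi$ is generic. Orient the cycle of a contact $f$ so that $f$ is traversed in direction $-e$. Then (3.1) says that the signed sum of $\xi$ around the cycle is positive, and the sign of this sum is determined by the last horizontal bond. For this choice, therefore, $\xi$-admissible means admissible.

Given disjoint sets of sites $A_1,A_2$, let $K_+$ be the set of bonds $\{x,x+e\}$ with $x\in A_1$ and $x+e\in A_2$. Let $K_-$ be the set of those with $x\in A_2$ and $x+e\in A_1$. We write

$$\sigma(A_1,A_2)=I[K_+\ne\emptyset]-I[K_-\ne\emptyset], \tag{3.2}$$

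and put $\sigma(A_1,A_2)=0$ if the sets intersect. The same notation is used for trees, through their sets of sites.

**Lemma 3.1** *Let $\xi$ be generic, and let $L_1,L_2$ be disjoint $\xi$-admissible trees. Let $J_\pm$ be the number of $f\in K_\pm$ for which $L_1\cup L_2\cup\{f\}$ is $\xi$-admissible. Then*

$$J_\pm\le I[K_\pm\ne\emptyset],\qquad J_+-J_-=\sigma(L_1,L_2). \tag{3.3}$$

**Proof.** Fix versions of $\eta_{L_1}$ and $\eta_{L_2}$. For $\delta\in\mathbb{R}$, let $\eta$ equal $\eta_{L_1}$ on $L_1$ and $\eta_{L_2}+\delta$ on $L_2$. For $f=\{x,x+e\}\in K_+\cup K_-$, there is a unique value $\delta_f$ of $\delta$ at which $\eta(x+e)-\eta(x)=\xi_f$. Inequality (3.1) at $f$ reads $\delta>\delta_f$ if $f\in K_+$, and $\delta<\delta_f$ if $f\in K_-$. The numbers $\delta_f$ are distinct, since $\delta_f-\delta_{f'}$ is a signed sum of $\xi$ around the cycle formed by $f$, $f'$ and the two trees.

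Joining the trees by $f$ sets $\delta=\delta_f$. The conditions at contacts within $L_1$ or within $L_2$ hold for all $\delta$. Thus the joined tree is $\xi$-admissible exactly when $\delta_f$ lies in

$$\Big\{\delta:\ \max_{f'\in K_+}\delta_{f'}\le\delta\le\min_{f'\in K_-}\delta_{f'}\Big\},$$

where the maximum of the empty set is $-\infty$ and its minimum is $+\infty$.

If only $K_+$ is nonempty, this gives $(J_+,J_-)=(1,0)$. If only $K_-$ is nonempty, it gives $(0,1)$. If both are nonempty, the interval is either empty or has two distinct endpoints, and $(J_+,J_-)$ is $(0,0)$ or $(1,1)$. If both are empty, $J_\pm=0$. □

### 3.2 Proof of the identity

Fix trees $L,L'$, and let $c(y)$ be the indicator that they clash at $y$. They clash at $x\pm\frac e2$ if and only if $L$ meets $L'+x$ or $L'+x\pm e$. If $L$ and $L'+x$ are disjoint, then $L$ meets $L'+x\mp e$ if and only if the pair $(L,L'+x)$ has $K_\pm\ne\emptyset$. Therefore, for all $x$,

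$$\sigma(L,L'+x)=c(x-\tfrac e2)-c(x+\tfrac e2). \tag{3.4}$$

When $L$ meets $L'+x$, both sides are zero. Summation by parts gives

$$\sum_x x_1\,\sigma(L,L'+x)=V(L,L'). \tag{3.5}$$

**Proof of Theorem 2.1.** Let $L$ be an admissible $n$-site tree containing $0$ and $x$. For a horizontal bond $f$ on its path from $0$ to $x$, let $s_f=\pm1$ according as $f$ is traversed in direction $\pm e$. Then $x_1=\sum_f s_f$.

Deleting $f$ leaves disjoint admissible trees $L_1\ni0$ and $L_2\ni x$, with $f\in K_+$ if $s_f=1$ and $f\in K_-$ if $s_f=-1$. Conversely, each such pair arises from exactly $J_\pm$ choices of $(L,f)$ with $s_f=\pm1$. By Lemma 3.1,

$$x_1G_n(x)=\sum_{\substack{L_1\ni0,\ L_2\ni x\\ |L_1|+|L_2|=n}}\sigma(L_1,L_2). \tag{3.6}$$

Writing $L_2=L'+x$ and using (3.4) gives (2.2).

Let

$$P_n=\sum_{j=1}^{n-1}j(n-j)t_jt_{n-j}$$

be the number of pairs of admissible trees containing the origin, of total size $n$. Every such pair clashes at $\frac e2$, so $\Omega_n(\frac e2)=P_n$. Summing (2.2) over $x=e,2e,\ldots$ gives (2.3). Multiplying (3.6) by $x_1$, summing over $x$ and using (3.5) gives (2.4). □

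**Proof of Theorem 2.2.** Counting the pairs $(L,f)$ above without their signs, and using the first part of (3.3), gives

$$n^2t_n\,\mathbb{E}_n[D]\le\sum_{\substack{L,L'\ni0\\|L|+|L'|=n}}\ \sum_{x:\,L\cap(L'+x)=\emptyset}\big(I[K_+\neq\emptyset]+I[K_-\ne\emptyset]\big).$$

Fix $L,L'$, and call $x$ *blocked* if $L$ meets $L'+x$. The inner sum counts the horizontal bonds with exactly one blocked end. On the other hand, $V(L,L')$ counts the horizontal bonds with at least one blocked end. By (2.4), the right side is therefore at most $\sum_xx_1^2G_n(x)=n^2t_n\mathbb{E}_n[X^2]$.

The second inequality follows from (2.4) and the bound $V(L,L')\le2|L||L'|$. □

### 3.3 Weights of sets of sites

The ordering of the bonds has no effect on the law of the set of occupied sites. For a finite connected set $A$, let $W(A)$ be the number of $\xi$-admissible trees whose set of sites is $A$.

**Lemma 3.2** *The number $W(A)$ is the same for all generic $\xi$. It is invariant under translations, and under the lattice symmetries that preserve the horizontal axis. If $q\notin A$ is adjacent to $A$, then $W(A\cup\{q\})\ge W(A)$. In particular, $W(A)\ge1$.*

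**Proof.** For $a,b\in A$, the argument leading to (3.6) gives

$$(b_1-a_1)\,W(A)=\sum_{A_1,A_2}W(A_1)W(A_2)\,\sigma(A_1,A_2), \tag{3.7}$$

where the sum is over partitions of $A$ into connected sets $A_1\ni a$ and $A_2\ni b$. If the first coordinate is not constant on $A$, then (3.7) determines $W(A)$ from the weights of smaller sets. If it is constant, then $W(A)$ is the number of spanning trees of $A$. Neither rule involves $\xi$, and both are invariant under the stated symmetries. This proves the first two assertions by induction on $|A|$.

For the third, fix a bond $f$ from $q$ to $A$. Choose generic values of $\xi$ on the horizontal bonds of $A$, and on $f$ if it is horizontal. Give any other horizontal bonds from $q$ to $A$ generic values so negative that (3.1) holds there for every tree $L\cup\{f\}$ with $L$ spanning $A$. Then $L\cup\{f\}$ is $\xi$-admissible whenever $L$ is. □

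In the plane, $W$ has a local description when $A$ has no holes, that is, when every bounded face of the graph induced on $A$ is a unit square. By planar duality, an admissible tree is obtained by letting each square delete its left, right or lower side, with no side chosen twice. Thus $W(A)$ is a product over the maximal horizontal runs of squares, and runs of length $1,2,3,\ldots$ contribute $3,8,21,\ldots$.

For example, a block of sites with three columns and two rows has weight $8$, while its transpose has weight $9$. Since (3.7) forces these values, the same scheme cannot give the identity in both directions at once.

## 4 The Parisi–Sourlas relation

We write

$$u_n=nt_n\lambda^{-n},\qquad U(z)=\sum_nu_nz^n=g(z/\lambda),\qquad (u*u)_n=\sum_{j=1}^{n-1}u_ju_{n-j}=P_n\lambda^{-n}.$$

Then $0<u_n\le n$, and $U$ has radius of convergence $1$. The identities (2.3) and (2.4) become

$$n\,a_n\,u_n=(u*u)_n, \tag{4.1}$$

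$$n\,u_n\,\mathbb{E}_n[X^2]=\sum_{j=1}^{n-1}u_ju_{n-j}V_{j,n-j}. \tag{4.2}$$

We also write $m_j=\sum_{2^j\le n<2^{j+1}}u_n$. For $\alpha>0$, the bound $U(z)\le\sum_jm_jz^{2^j}$ shows that

$$m_j=O(2^{\alpha j})\quad\text{implies}\quad U(z)=O((1-z)^{-\alpha}). \tag{4.3}$$

### 4.1 Quadratic recursions

**Lemma 4.1** *Let $\alpha>0$.*

*(a) If $n^\alpha u_n\le C[(u*u)_n+(u*u)_{n+1}]$ for all $n\ge n_0$, then $U(z)\ge c(1-z)^{-\alpha}$ for $z\in[\frac12,1)$.*

*(b) Let $(q_i)_{i\ge0}$ be nonnegative and grow at most exponentially. If $q_i^2\le K2^{\alpha i}q_{i+1}$ for all $i\ge0$, then $q_0\le2^\alpha K$.*

**Proof.** (a) Fix $z\in[\frac12,1)$, and let $M=U(z)$ and $v_n=u_nz^n$. Then $n^\alpha v_n\le C[(v*v)_n+2(v*v)_{n+1}]$ for $n\ge n_0$. Let $m$ be the least integer with $m\ge n_0$ and $m^\alpha\ge36CM$.

Given $N$, put $F(s)=\sum_{n\le N}v_ne^{sn}$. The convolution $(v*v)_{n+1}$ involves only $v_1,\ldots,v_n$. Separating the terms with $n\le m$, we therefore obtain, for $0\le s\le1/m$,

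$$F(s)\le 3M+3Cm^{-\alpha}F(s)^2\le 3M+\frac{F(s)^2}{12M},$$

where the first inequality is strict because $\exp(1)<3$. Hence $F(s)$ never equals $6M$ on this interval. Since $F(0)\le M$, continuity gives $F(1/m)<6M$, for every $N$.

It follows that $U$ converges at $ze^{1/m}$, so that $m\ge1/\log(1/z)$. Since $m\le n_0+1+(36CM)^{1/\alpha}$, this gives the desired bound for $z$ near $1$. It extends to $[\frac12,1)$ by decreasing $c$.

(b) The numbers $r_i=q_i/(K2^{\alpha(i+1)})$ obey $r_i^2\le r_{i+1}$. If $r_0>1$, they grow doubly exponentially, contrary to assumption. □

**Proof of Theorem 2.3.** Let $\alpha=1-\kappa$. If $a_n\ge cn^{-\kappa}$, then (4.1) gives the hypothesis of Lemma 4.1(a), and the lower bound follows.

If $a_n\le Cn^{-\kappa}$, then for large $j$, (4.1) gives

$$m_j^2\le\sum_{2^{j+1}\le n<2^{j+2}}(u*u)_n\le C''2^{\alpha j}m_{j+1}.$$

Lemma 4.1(b), applied to $q_i=m_{j+i}$, shows that $m_j=O(2^{\alpha j})$, and (4.3) gives the upper bound. Applying the two bounds with $\kappa\pm\epsilon$ completes the proof of (a).

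For (b), part (a) shows that $U(z)\to\infty$ as $z\uparrow1$. By (4.1),

$$U(z)^2=\sum_nna_nu_nz^n\sim a\,U'(z).$$

Thus $(1/U)'\to-1/a$, and so $U(z)\sim a/(1-z)$. The last assertion is Karamata's Tauberian theorem for power series with nonnegative coefficients. □

### 4.2 Width and height

In the rest of Section 4 we take $d=2$. The excluded volume $V(A,A')$ depends only on the sets of sites. In the plane, it is bounded below for topological reasons.

**Lemma 4.2** *Let $A,A'\subset\mathbb{Z}^2$ be finite and connected, and let $\bar A'$ be the reflection of $A'$ in the vertical axis. Then*

$$V(A,A')+V(A,\bar A')\ge\tfrac12\,w(A)\,h(A'),$$

$$V(A,A')\le\big(w(A)+w(A')\big)\big(h(A)+h(A')\big).$$

**Proof.** The upper bound follows by comparing the bounding boxes.

For the lower bound, there is a clash at $x+\frac e2$ for each $x\in A-A'$. Hence $V(A,A')\ge|A-A'|\ge\max\{w(A),h(A')\}$. This suffices if $w(A)=1$ or $h(A')=1$.

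Otherwise, choose a path $\gamma$ in $A$ with displacement $p$ such that $p_1=w(A)-1$. Choose a path $\gamma'$ in $A'$ with displacement $q$ such that $q_2=h(A')-1$. We claim that $|A-A'|\ge|\det(p,q)|$.

We may assume that $\det(p,q)\ne0$. For any $x\in\mathbb{Z}^2$, the two-sided infinite lattice paths $\gamma+\mathbb{Z}p$ and $x+\gamma'+\mathbb{Z}q$ stay within a bounded distance of two non-parallel lines. They must therefore share a site. Thus $\gamma-\gamma'$ meets every coset of $\mathbb{Z}p+\mathbb{Z}q$, which proves the claim.

Applying the claim to $A'$ and to $\bar A'$ gives

$$V(A,A')+V(A,\bar A')\ge|p_1q_2-p_2q_1|+|p_1q_2+p_2q_1|\ge2p_1q_2\ge\tfrac12w(A)h(A'). \qquad\square$$

**Proof of Theorem 2.4.** Let $\alpha=1+\nu_1-\nu_2$. Since $1\le w,h\le n$, we have $\nu_1,\nu_2\in[0,1]$, and so $\alpha\ge0$. Fix $\epsilon>0$.

By Lemma 3.2, the law of the set of sites is invariant under reflection. Lemma 4.2 therefore gives $V_{j,l}\ge\frac14\mathbb{E}_j[w]\,\mathbb{E}_l[h]$. We sum (4.2) over $2^{i+1}\le n<2^{i+2}$, and keep only the terms in which both $j$ and $n-j$ lie in $[2^i,2^{i+1})$. For large $i$, this gives

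$$m_i^2\le2^{(\alpha+\epsilon)i}m_{i+1}.$$

By Lemma 4.1(b) and (4.3), $U(z)=O((1-z)^{-\alpha-\epsilon})$. Since $\epsilon$ is arbitrary, the lower bound of Theorem 2.5, which is proved independently below, implies that $\alpha\ge\frac12$.

In the other direction, Lemma 4.2 and the Cauchy–Schwarz inequality give $V_{j,n-j}\le n^{\nu_1+\nu_2+o(1)}$, uniformly in $j$. By (4.2), $n^{\alpha-\epsilon}u_n\le(u*u)_n$ for large $n$. Lemma 4.1(a) then gives $U(z)\ge c(1-z)^{-\alpha+\epsilon}$. Thus (2.6) holds with $\theta=2-\alpha$. □

### 4.3 Bounds on the counting exponent

**Proof of Theorem 2.5.** We begin with the lower bound. Summing (2.2) along each half of row $y$, and using $0\le\Omega_n\le P_n$, gives

$$\sum_{k\in\mathbb{Z}}|k|\,G_n(k,y)\le2P_n. \tag{4.4}$$

We complement this with the pointwise bound

$$|y|\,G_n(k,y)\le2P_{n+1}. \tag{4.5}$$

To prove (4.5), note that the path from $0$ to $x=(k,y)$ has at least $|y|$ vertical bonds. Deleting one of them leaves two admissible trees, on disjoint sets $A_1\ni0$ and $A_2\ni x$ of total size $n$. The deleted bond has an end $q\in A_2$ adjacent to $A_1$, and at most two vertical bonds share that end. By Lemma 3.2,

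$$|y|\,G_n(x)\le2\sum_{A_1,A_2,q}W(A_1)W(A_2)\le2\sum_{A_1,A_2,q}W(A_1\cup\{q\})W(A_2).$$

The pair $(A_1\cup\{q\},A_2)$ determines $q$, as the only site common to its two members. The last sum is therefore at most $P_{n+1}$, which proves (4.5).

For $y\ne0$, we use (4.5) when $|k|\le\sqrt{|y|}$, and (4.4) otherwise. This gives

$$\sum_kG_n(k,y)\le6\,|y|^{-1/2}(P_n+P_{n+1}).$$

Row $0$ contributes at most $nt_n+2P_n$. Summing over $|y|\le n$, we obtain

$$n^2t_n\le nt_n+26\sqrt n\,(P_n+P_{n+1}).$$

This is the hypothesis of Lemma 4.1(a) with $\alpha=\frac12$, and the lower bound in (2.9) follows.

For the upper bound, we treat narrow and wide trees separately. In what follows, trees and sets are counted up to translation.

*Narrow trees.* Let $\mathcal{C}$ be the class of admissible trees with $2^j\le|L|<2^{j+1}$ and $w(L)\le r$. Let $\rho_j(r)=\sum_{L\in\mathcal{C}}\lambda^{-|L|}$. Consider

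$$S=\sum_L\lambda^{-|L|}\sum_{a,b\in L}(b_1-a_1)\sum_f s_f,$$

where $L$ ranges over all admissible trees. Here $f$ ranges over those horizontal bonds on the path from $a$ to $b$ whose deletion leaves two members of $\mathcal{C}$. Lemma 3.1 and (3.5), together with $V(L,L')\ge|L|$, give

$$S=\sum_{L,L'\in\mathcal{C}}\lambda^{-|L|-|L'|}\,|L|\,|L'|\,V(L,L')\ge8^j\rho_j(r)^2.$$

On the other hand, a tree contributing to $S$ has size in $[2^{j+1},2^{j+2})$ and width at most $2r$. As the deleted bond moves from $a$ to $b$, the component of $a$ increases and that of $b$ decreases. The bonds whose deletion leaves two members of $\mathcal{C}$ therefore form a subpath. The sum $\sum_fs_f$ is the horizontal displacement of this subpath, so it is at most $2r$ in absolute value. Hence $S\le4^{j+2}(2r)^2\rho_{j+1}(2r)$, and

$$\rho_j(r)^2\le64\,r^22^{-j}\rho_{j+1}(2r).$$

Lemma 4.1(b), with $\alpha=1$ and $q_i=\rho_{j+i}(2^ir)$, gives

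$$\rho_j(r)\le128\,r^22^{-j}. \tag{4.6}$$

*Wide trees.* Let $\tilde\rho_j(r)$ be the sum of $W(A)\lambda^{-|A|}$ over connected sets with $2^j\le|A|+2<2^{j+1}$ and $w(A)>r$. Given two such sets $A,B$, there are more than $r$ horizontal offsets at which they share a column.

For each such offset, place $B$ far above $A$, and lower it until their $\ell^1$ distance first equals $3$. Choose a shortest path $a,p,q,b$ from $A$ to $B$. The bond $\{p,q\}$ is then the only bond between $A\cup\{p\}$ and $B\cup\{q\}$. By Lemma 3.2, the union $A^*$ of these two sets has

$$W(A^*)=W(A\cup\{p\})\,W(B\cup\{q\})\ge W(A)W(B).$$

The set $A^*$ is among those counted by $\tilde\rho_{j+1}(r)$. Moreover, $A$, $B$ and the offset can be recovered from $A^*$ and the directed bond $(p,q)$. This bond belongs to every spanning tree of $A^*$, so there are at most $2^{j+3}$ possibilities for it. Therefore

$$r\lambda^{-2}\tilde\rho_j(r)^2\le2^{j+3}\tilde\rho_{j+1}(r),$$

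and Lemma 4.1(b) gives

$$\tilde\rho_j(r)\le16\,\lambda^2\,2^j/r. \tag{4.7}$$

For $j\ge1$, we have $m_j\le2^{j+1}[\rho_j(r)+\tilde\rho_j(r)+\tilde\rho_{j+1}(r)]$. Taking $r=2^{2j/3}$ in (4.6) and (4.7) gives $m_j=O(2^{4j/3})$. The upper bound in (2.9) now follows from (4.3). □

## 5 Weakly self-avoiding lattice trees

**Proof of Theorem 2.6.** As in the proof of Theorem 2.1, we write $x_1=\sum_fs_f$, where the sum is over the edges that are mapped to horizontal bonds, on the path between the two marked vertices. Deleting $f$ leaves two configurations, of sizes $j$ and $n-j$. Summing over the ways to divide the labels between them converts $1/n!$ into $1/(j!\,(n-j)!)$.

We thus obtain two rooted configurations $(T,\varphi)$ and $(T',\varphi')$, the second of which is translated by $x$. Call a pair of vertices a *cross pair* if it has one member in each. The joining edge $f$ is a cross pair. The event defining $\omega_\beta$ for the joined configuration does not depend on whether $f$ is hard. Multiplying by $p$ is therefore the same as requiring that $f$ be hard.

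Condition on all the variables $\xi_{ij}$, and on the set of hard pairs. There is no contribution unless both pieces satisfy (2.10) and no hard cross pair occupies a single site. Suppose that these conditions hold. Let $K_+$ be the set of hard cross pairs in which the vertex of $T'$ lies one step to the right of the vertex of $T$. Let $K_-$ be the set of those in which it lies one step to the left.

The proof of Lemma 3.1 now applies. The thresholds $\delta_f$ are almost surely distinct, because each cross pair has its own independent normal variable. The signed number of permitted joining edges is therefore $I[K_-=\emptyset]-I[K_+=\emptyset]$.

Let $H(x)$ be the number of pairs $(i,j)$ with $\varphi(i)=\varphi'(j)+x$. There are $H(x)$ cross pairs occupying a single site, $H(x-e)$ candidates for $K_+$, and $H(x+e)$ candidates for $K_-$. These three families are disjoint. Their hardness is independent of the events defining $\omega_\beta$ for the two pieces. Taking expectations, the pair of configurations contributes its weight multiplied by

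$$e^{-\beta H(x)}\big(e^{-\beta H(x+e)}-e^{-\beta H(x-e)}\big),$$

with the convention $\infty\cdot0=0$ when $\beta=\infty$. Since $N(x\pm\frac e2)=H(x)+H(x\pm e)$, this factor equals

$$\big(1-e^{-\beta N(x-e/2)}\big)-\big(1-e^{-\beta N(x+e/2)}\big).$$

Summing over pairs of rooted configurations gives (2.11). □

The proofs of (2.2) and (2.11) use nothing about the transverse bonds except that they do not change the first coordinate. Both identities therefore remain valid if these bonds are given arbitrary symmetric, translation-invariant weights, including weights of long range.

## References

[1] C. Borgs, J. Chayes, R. van der Hofstad and G. Slade. Mean-field lattice trees. *Ann. Comb.* **3** (1999), 205–221.

[2] A. Bovier, J. Fröhlich and U. Glaus. Branched polymers and dimensional reduction. In *Critical Phenomena, Random Systems, Gauge Theories* (Les Houches 1984). North-Holland, 1986.

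[3] D.C. Brydges and J.Z. Imbrie. Branched polymers and dimensional reduction. *Ann. of Math.* **158** (2003), 1019–1039.

[4] D.C. Brydges and J.Z. Imbrie. Dimensional reduction formulas for branched polymer correlation functions. *J. Stat. Phys.* **110** (2003), 503–518.

[5] E. Derbez and G. Slade. The scaling limit of lattice trees in high dimensions. *Commun. Math. Phys.* **193** (1998), 69–104.

[6] D. Dhar. Exact solution of a directed-site animals-enumeration problem in three dimensions. *Phys. Rev. Lett.* **51** (1983), 853–856.

[7] T. Hara and G. Slade. The number and size of branched polymers in high dimensions. *J. Stat. Phys.* **67** (1992), 1009–1038.

[8] J.Z. Imbrie. Dimensional reduction for directed branched polymers. arXiv:math-ph/0402074.

[9] T. Kálmán and L. Tóthmérész. Root polytopes and Jaeger-type dissections for directed graphs. *Mathematika* **68** (2022).

[10] R. Kenyon and P. Winkler. Branched polymers. *Amer. Math. Monthly* **116** (2009), 612–628.

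[11] N. Madras. A rigorous bound on the critical exponent for the number of lattice trees, animals, and polygons. *J. Stat. Phys.* **78** (1995), 681–699.

[12] N. Madras and G. Slade. *The Self-Avoiding Walk*. Birkhäuser, 1993.

[13] K. Mészáros and A. Postnikov. Branched polymers and hyperplane arrangements. *Discrete Comput. Geom.* **50** (2013), 22–38.

[14] G. Parisi and N. Sourlas. Critical behavior of branched polymers and the Lee–Yang edge singularity. *Phys. Rev. Lett.* **46** (1981), 871–874.

[15] A. Postnikov. Permutohedra, associahedra, and beyond. *Int. Math. Res. Not.* (2009), 1026–1106.

[16] S. Rychkov. Four lectures on the random field Ising model, Parisi–Sourlas supersymmetry, and dimensional reduction. arXiv:2303.09654.

[17] Y. Shapir. Supersymmetric dimer Hamiltonian for lattice branched polymers. *Phys. Rev. A* **28** (1983), 1893–1895.
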